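\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ta}{\mathsf t}
\newcommand{\g}{\mathsf g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf First arrivals and sharp uniqueness in photoacoustic\\[.3em] tomography with fractional attenuation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We show that a photoacoustic wave in a medium with memory reaches every point at exactly the travel time from the support of its source. Consequently, data on $(0,T)\times\Gamma$ determine the source precisely at the points within travel time $T$ of $\Gamma$, with no convex foliation or non-trapping condition on the sound speed. The theorem covers the attenuation $a(x)\partial_t^{\alpha(x)}$ with bounded measurable coefficients when $0<\alpha\le1$, and the whole power-law range $0<\alpha<2$ in piecewise analytic media. It fails for general smooth kernels: we construct a smooth dissipative medium in which a nonzero source never radiates. For $\alpha<1$ we deduce Lipschitz stability under the visibility condition alone, and a reconstruction series for damping of any size.
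\end{abstract}

\noindent{\it Key words:} inverse problems, wave equation, fractional derivative, memory, unique continuation.\\
{\it 2020 Mathematics Subject Classification.} Primary 35R30. Secondary 35L05, 35R11, 35B60.

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. In photoacoustic tomography (PAT) one seeks an initial pressure $f$, supported in $\overline\Omega$, from the trace
\[
\Lambda f=u|_{(0,T)\times\Gamma}
\]
of the wave it generates. We consider the attenuated wave equation
\begin{equation}\label{eq:u}
\partial_t^2(u+K*u)-c^2(x)\Delta u=\partial_t\big(\delta(t)+\rho(t,x)\big)f(x),\qquad u|_{t<0}=0 .
\end{equation}
Here $*$ is convolution in time, and the known real functions $K(t,x)$ and $\rho(t,x)$ vanish for $t<0$. The main example is
\begin{equation}\label{eq:frac}
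K(t,x)=\frac{a(x)\,t^{1-\alpha(x)}}{\Gamma(2-\alpha(x))},\qquad \partial_t^2(K*u)=a\,\partial_t^{\alpha}u,\qquad 0<\alpha<2 .
\end{equation}
For $\alpha>1$ the absorption grows like a power of the frequency, as in Szabo's model \cite{Sz}. The instantaneous source corresponds to $\rho=0$. For $\alpha<1$, the choice $\rho=K+\beta(x)1_{t>0}$ gives the initial value problem with a Caputo derivative,
\begin{equation}\label{eq:caputo}
\partial_t^2u-c^2\Delta u+\frac{a}{\Gamma(1-\alpha)}\int_0^t\frac{\partial_tu(r)}{(t-r)^{\alpha}}\,dr=0,\qquad (u,\partial_tu)|_{t=0}=(f,\beta f).
\end{equation}
Acosta and Palacios \cite{AP25} study \eqref{eq:caputo} with constant $\alpha$ and $\beta=-a/\Gamma(2-\alpha)$.

Without attenuation the uniqueness question has a complete answer, due to Stefanov and Uhlmann \cite{SU}. If $d$ is the travel time distance and $\Omega$ is strictly convex, then
\begin{equation}\label{eq:sharp}
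\Lambda f=0\quad\Longleftrightarrow\quad f=0\ \text{ in }\{x:d(x,\Gamma)<T\}.
\end{equation}
Their proof extends the wave evenly in time and applies Tataru's theorem \cite{Ta}. Memory obstructs both steps. For this reason \cite{AP25} assumes a foliation by strictly convex hypersurfaces, and its observation time depends on the foliation.

We prove \eqref{eq:sharp} for attenuating media (Corollary \ref{cor:main}). It follows from a local statement, Theorem \ref{thm:main}: the first arrival time of the wave is $1$-Lipschitz for $d$ and vanishes on $\supp f$. Two kinds of media are allowed, and they may be joined along interfaces.
\begin{itemize}
\item The speed is smooth, and the attenuation has order at most one, with a kernel that is holomorphic in a sector with vertex $t=0$. The kernel may be singular at the vertex and needs no regularity in $x$. This includes \eqref{eq:caputo} with a space-dependent order, a case left open in \cite{AP25}.
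\item The medium is analytic in $x$ and the kernel is merely integrable in $t$. This includes \eqref{eq:frac} for all orders below two.
\end{itemize}
Some such hypothesis is necessary. In Theorem \ref{thm:counter} we construct a smooth dissipative medium in the plane for which $\Lambda$ is not injective, even with complete data and $T=\infty$. We do not decide whether \eqref{eq:sharp} holds for $\alpha>1$ with smooth, non-analytic coefficients.

For \eqref{eq:caputo} we then remove the foliation from the stability theorem of \cite{AP25} (Theorem \ref{thm:stab}), and obtain a reconstruction series with partial data and no smallness condition on $a$ (Theorem \ref{thm:rec}).

The main difficulty is a conflict between two requirements on a Carleman weight. To absorb the memory term, the weight should decrease in time. To cross a non-convex surface at $t=0$, it should be convex in time, with a minimum there. We use a weight of the first kind at low frequencies and one of the second kind at high frequencies, where the memory integral can be moved into the complex plane. A third weight provides the a priori bound needed to join the two estimates.

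\subsection{Previous work}

The partial data theorem of \cite{SU} builds on the constant speed argument of Finch, Patch and Rakesh \cite{FPR}. For the damping $a(x)\partial_t$, Homan \cite{Ho} proved uniqueness in twice the time given by \eqref{eq:sharp}. Reconstruction and partial data for that equation are treated in \cite{Pa16,HN,Pa22}. For fractional laws in homogeneous media, see \cite{KS,KR}.

In heterogeneous media with memory, uniqueness has been proved under convexity assumptions: in \cite{AP18} for regular kernels, in \cite{HKSY} for Caputo derivatives of variable order below one, and in \cite{AP25} for more general foliations. Unique continuation for hyperbolic equations with regular memory was studied by Bukhgeim, Dyatlov and Uhlmann \cite{BDU}. The recent papers \cite{CHS,GS} describe high-frequency waves in media with regular and singular memory, and recover coefficients from many measurements. We know of no earlier proof of \eqref{eq:sharp} for a singular, space-dependent kernel.

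Several of our tools are borrowed. Odd reflection and the absorption of Volterra terms come from Bukhgeim and Klibanov \cite{BK}. Gaussian filters in time come from \cite{Ta}, and regularized frequency cutoffs are used systematically in \cite{LL}. For weak attenuation, Lemma \ref{lem:front} is a variant of arguments in \cite{BDU,AP25}. The analytic case uses Holmgren's duality. The counterexample glues modes in the manner of Cohen and Pli\'s (see \cite{Hor,AB}), with an additional correction that makes the kernel real.

\subsection{Organization of the paper}

Section 2 describes the class of media and two basic tools. In Section 3 we state the uniqueness results, reduce them to two local lemmas, prove the lemmas, and construct the counterexample. Sections 4 and 5 treat stability and reconstruction. The appendix contains the computation behind the Carleman estimate.

\section{Preliminaries}

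\subsection{Notation}

\begin{itemize}
\item $\square=\partial_t^2-c^2\Delta$ and $\g=c^{-2}dx^2$. We write $\|\cdot\|$ for an $L^2$ norm.
\item $\tau$ is a large parameter. Constants $C$ do not depend on it. We denote by $\cN$ any quantity that is $O(e^{-\sigma\tau})$ for some $\sigma>0$.
\item $\|w\|_\tau^2=\|\partial_tw\|^2+\|\nabla w\|^2+\tau^2\|w\|^2$, with gradient and volume taken in the metric $\g$.
\item $\Pi_\lambda$ is the orthogonal projection onto the time frequencies $|\xi|\ge\lambda$. If $w$ is holomorphic in $|\Im t|\le y$ with bounded $L^2$ norms on horizontal lines, Plancherel's theorem gives
\begin{equation}\label{eq:strip}
\|\Pi_\lambda w\|\le e^{-\lambda y}\big(\|w(\cdot+iy)\|+\|w(\cdot-iy)\|\big).
\end{equation}
\end{itemize}

\subsection{Admissible media}

Let $X\subset\R^n$ be open and $0<T<\infty$. We work with $v=\int_{-\infty}^tu$, for which \eqref{eq:u} reads
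\begin{equation}\label{eq:v}
c^{-2}\partial_t^2(v+K*v)-\Delta v=c^{-2}(\delta+\rho)f\quad\text{in }(-\infty,T)\times X,\qquad v|_{t<0}=0 .
\end{equation}
A solution is a pair $v\in H^1_{\rm loc}((-\infty,T)\times X)$, $f\in L^2_{\rm loc}(X)$. The coefficients are real and measurable, with $c>0$, so we may take $v$ and $f$ real.

\begin{definition}
We consider two conditions at a point $x_0$.
\begin{itemize}
\item[(W)] The speed $c$ is smooth near $x_0$. There are $M,t_0>0$ and $\theta\in(0,\pi/2)$ such that, for $J\in\{K,\rho\}$ and all $x$ near $x_0$, the function $J(\cdot,x)$ is absolutely continuous on $[0,T]$ and
\[
|J(0,x)|+\|\partial_tJ(\cdot,x)\|_{L^1(0,T)}\le M .
\]
Moreover, $\partial_tJ(\cdot,x)$ extends holomorphically to a neighborhood of $\{0<|z|\le t_0,\ |\arg z|\le\theta\}$. There $|\partial_tJ(z,x)|\le\omega_x(|z|)$, with $\omega_x$ nonincreasing and $\int_0^{t_0}\omega_x\le M$.
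\item[(S)] Near $x_0$, the speed $c$ is real analytic, and $x\mapsto K(\cdot,x)$ and $x\mapsto\rho(\cdot,x)$ are real analytic with values in $L^1(0,T)$.
\end{itemize}
The medium is \emph{admissible} if there is a smooth embedded hypersurface $\Sigma$, closed in $X$ and possibly empty, with two properties. At each point of $X\setminus\Sigma$, either (W) or (S) holds. Near each point of $\Sigma$, the coefficients on either side are restrictions of coefficients satisfying (W) or (S) at that point.
\end{definition}

The \emph{travel time} $d(x,y)$ is the infimum of $\int c^{-1}|dx|$ over the piecewise smooth curves in $X$ that join $x$ to $y$ and meet $\Sigma$ finitely many times.

Take the kernel \eqref{eq:frac} with either choice of $\rho$ from the introduction. Then (W) holds if $c$ is smooth, $a$ and $\beta$ are bounded, and $0<\alpha(x)\le1$. Condition (S) holds if $c,a,\beta,\alpha$ are analytic and $\alpha<2$. Condition (W) also admits all completely monotone $k=\partial_tK$ that are bounded in $L^1(0,T)$, because $|k(z)|\le k(\Re z)$. No sign condition is imposed.

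\subsection{Laplace transforms}

\begin{lemma}\label{lem:pw}
If $m$ is a compactly supported measure on $\R$ and $\int e^{-\tau t}dm(t)=O(e^{-\sigma\tau})$ as $\tau\to+\infty$, then $m=0$ on $(-\infty,\sigma)$.
\end{lemma}
\begin{proof}
The function $e^{\sigma s}\int e^{-st}dm$ has exponential type, and it is bounded on the imaginary axis and on the positive real axis. By Phragm\'en--Lindel\"of in two quadrants it is bounded for $\Re s\ge0$. Now apply the Paley--Wiener theorem.
\end{proof}

Extend $K$ and $\rho$ by zero for $t>T$, and denote Laplace transforms by a hat. In an admissible medium, $\hat K(s,x)$ and $\hat\rho(s,x)$ tend to zero as $\Re s\to\infty$, locally uniformly in $x$. Under (S) this holds in a complex neighborhood of $x_0$, since compact subsets of $L^1$ are uniformly integrable.

Fix $T'<T$ and a smooth $\eta(t)$ that equals $1$ for $t\le T'$ and vanishes near $T$. Then $W=\widehat{\eta v}$ is entire in $s$, and for $\Re s\ge1$
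\begin{equation}\label{eq:laplace}
L(s)W:=c^{-2}s^2(1+\hat K)W-\Delta W=c^{-2}(1+\hat\rho)f+O\big(|s|^Ce^{-T'\Re s}\big)\quad\text{in }L^2_{\rm loc}.
\end{equation}
Indeed, by causality the truncation error is an $L^2_{\rm loc}$-valued distribution with compact support in $t\ge T'$.

\subsection{A Carleman estimate with remainder}

In the next lemma, gradients and Hessians refer to $\g$. It is proved in the appendix.

\begin{lemma}\label{lem:carl}
Let $c$ and $\phi$ be smooth near a closed ball $\overline D$, and let $\psi\in C^\infty(\R)$ have bounded derivatives of orders one to four. Suppose that, for some $N\ge1$,
\begin{equation}\label{eq:cond}
\nabla^2\phi\ge-(N-1)\g,\qquad \nabla^2\phi(\nabla\phi,\nabla\phi)+\psi''\psi'^2\ge N|\nabla\phi|^2+1\quad\text{on }\R\times\overline D .
\end{equation}
Put $\Psi=\phi(x)+\psi(t)$. For large $\tau$, and every $w=e^{\tau\Psi}V\in H^1(\R\times D)$ that vanishes for $x$ outside a compact subset of $D$,
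\begin{equation}\label{eq:C1}
\|w\|_\tau^2\le\tau^{-1}\|e^{\tau\Psi}\square V\|^2+\int(2N+1-2\psi'')|\partial_tw|^2 .
\end{equation}
In particular, if $\nu>0$ and $2\nu^2(2N+1+2\sup|\psi''|)\le1$, then
\begin{equation}\label{eq:C2}
\|w\|_\tau\le C\tau^{-1/2}\|e^{\tau\Psi}\square V\|+C\|\Pi_{\nu\tau}\partial_tw\| .
\end{equation}
\end{lemma}

\section{Uniqueness}

The \emph{first arrival time} of a solution of \eqref{eq:v} is
\[
\ta(x)=\inf\{t:(t,x)\in\supp v\},
\]
with $\ta(x)=T$ if there is no such $t$. It is lower semicontinuous, and $v=0$ where $t<\ta(x)$. If $\ta(x)>0$, then \eqref{eq:v} shows that $f=0$ near $x$. Thus $\ta=0$ on $\supp f$.

\begin{theorem}\label{thm:main}
In an admissible medium, every solution of \eqref{eq:v} satisfies
\[
|\ta(x)-\ta(y)|\le d(x,y),\qquad x,y\in X .
\]
Suppose in addition that $X=\R^n$, that $c=1$ and $K=\rho=0$ outside a compact set, that $f\in L^2$, and that $v\in H^1((-\infty,T)\times\R^n)$. Then
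\[
\ta(x)=\min\{T,\ d(x,\supp f)\}.
\]
\end{theorem}

The first assertion uses no boundary condition. For example, a wave in $\Omega$ with zero Cauchy data on $(0,T)\times\Gamma$ extends by zero across $\Gamma$. So, in a medium that is admissible near $\overline\Omega$, it vanishes where $t+d(x,\Gamma)<T$, distances being measured inside $\Omega$. For Dirichlet data in free space we obtain the following.

\begin{corollary}\label{cor:main}
Let the medium be admissible in $\R^n$, with $c=1$ and $K=\rho=0$ outside $\overline\Omega$. Let $f\in L^2$ be supported in $\overline\Omega$, and let $v\in H^1((-\infty,T)\times\R^n)$ solve \eqref{eq:v}. Assume that either $\Gamma=\partial\Omega$, or $\Omega$ is strictly convex and $c$ is smooth near $\partial\Omega$. Then $\Lambda f=0$ if and only if $f=0$ in $\{x:d(x,\Gamma)<T\}$.
\end{corollary}

The convexity in the partial data case is Euclidean convexity of the detector surface, as in \cite{SU}. It places no restriction on the speed inside $\Omega$. The next theorem shows that smoothness cannot replace admissibility.

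\begin{theorem}\label{thm:counter}
There are a positive $c\in C^\infty(\R^2)$, a real $K\in C^\infty([0,\infty)\times\R^2)$ and a real nonzero $f\in C_c^\infty(\R^2)$ with the following properties.
\begin{itemize}
\item[(i)] $c=1$ and $K=0$ for $|x|\ge2$.
\item[(ii)] The medium is dissipative: $\Re\big(s\int_0^\infty e^{-st}K(t,x)\,dt\big)\ge0$ for $\Re s>0$.
\item[(iii)] Equation \eqref{eq:u} with $\rho=0$ has a solution, smooth for $t\ge0$, that vanishes for $|x|\ge1$ at all times.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} rests on two local lemmas, of which the first is the main step. We prove them after deducing the theorem and its corollary.

\begin{lemma}\label{lem:source}
Assume (W) or (S) at $x_0$. Suppose that $v=0$ in $(-\infty,t_1)\times B$, where $t_1>0$ and $B$ is an open Euclidean ball with $x_0\in\partial B$. Then $f=0$ near $x_0$.
\end{lemma}

\begin{lemma}\label{lem:front}
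Assume (W) or (S) at $x_0$, and let $f=0$ near $x_0$. If $\varphi$ is smooth, $\varphi\le\ta$ near $x_0$ and $\varphi(x_0)=\ta(x_0)$, then $|\nabla\varphi(x_0)|_\g\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In steps 1 and 2, $B(y,r)$ is a small normal geodesic ball with closure in $X\setminus\Sigma$.

\emph{1. Away from the source.} Suppose that $B(y,r)$ does not meet $\supp f$. Given $\kappa>1$, choose a smooth $\omega$ on $[0,r)$ with $\omega(l)=\kappa l$ for $l\le r/2$, with $\omega'\ge\kappa$, and with $\omega\to\infty$ at $r$. The function $\ta(x)+\omega(d(x,y))$ attains its minimum in the ball. By Lemma \ref{lem:front} it can do so only at $y$. Letting $\kappa\to1$, we get $\ta(y)\le\ta(x)+d(x,y)$ for $d(x,y)\le r/2$. Since $r$ can be chosen locally uniformly, $\ta$ is locally $1$-Lipschitz in $X\setminus(\Sigma\cup\supp f)$.

\emph{2. Up to the source.} We claim that $\ta(x)\ge\ta(y)-d(x,y)$ in any $B(y,r)$. We may assume $\ta(y)>0$. Let $r_1\in(0,r]$ be the largest radius such that $f=0$ in $B(y,r_1)$. By step 1, applied along radial geodesics, the claim holds in $B(y,r_1)$. If $r_1<\min\{r,\ta(y)\}$, then $v=0$ in this ball for $t<\ta(y)-r_1$. Lemma \ref{lem:source} then applies at every point of its boundary and contradicts the maximality of $r_1$. Hence $r_1\ge\min\{r,\ta(y)\}$. The claim is trivial where $d(x,y)\ge\ta(y)$, so it is proved. Thus $\ta$ is locally $1$-Lipschitz in $X\setminus\Sigma$.

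\emph{3. Interfaces.} By step 2, $\ta$ has one-sided limits $\ta^\pm$ at $x_0\in\Sigma$, and $\ta(x_0)\le\ta^\pm$ by semicontinuity. Let $0<t'<\ta^+$. For $t<t'$ and near $x_0$, both $v$ and $f$ vanish on the $+$ side. There we may replace the coefficients by the extensions of those on the $-$ side. Step 2, with $t'$ in place of $T$, shows that $\min\{\ta,t'\}$ is continuous at $x_0$. Hence $\ta(x_0)\ge t'$. It follows that $\ta(x_0)=\ta^+$, and likewise $\ta(x_0)=\ta^-$. So $\ta$ is continuous, and the first assertion follows.

\emph{4. Finite speed.} It remains to bound $\ta$ from below in the global setting, where \eqref{eq:laplace} holds in $L^2(\R^n)$. Let $\varphi=(1-\epsilon)\min\{T',d(\cdot,\supp f)\}$, so that $c|\partial_x\varphi|\le1-\epsilon$ almost everywhere. Pair \eqref{eq:laplace} at $s=\tau$ with $e^{2\tau\varphi}W$, as in Agmon's method. The left side becomes
\[
\int|\partial_x(e^{\tau\varphi}W)|^2+\tau^2\big(c^{-2}(1+\hat K)-|\partial_x\varphi|^2\big)|e^{\tau\varphi}W|^2\,dx .
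\]
Since $\hat K\to0$ uniformly, $\|e^{\tau\varphi}W\|\le C\tau^C$. Lemma \ref{lem:pw}, applied against test functions with small support, gives $\ta\ge\varphi$. Let $\epsilon\to0$ and $T'\to T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, $f=0$ in $\{d(\cdot,\Gamma)<T\}$ if and only if $\ta=T$ on $\Gamma$. In that case $\Lambda f=0$.

Conversely, let $\Lambda f=0$. Denote by $d_e$ the Euclidean path distance in $\R^n\setminus\Omega$, and put
\[
e(x)=\min\Big\{T,\ \inf_{y\in\partial\Omega\setminus\Gamma}\big(\ta(y)+d_e(x,y)\big)\Big\}.
\]
Outside $\overline\Omega$, the function $v$ solves the free wave equation with zero initial data. Its boundary values vanish for $t<e(x)$, and $|\partial_xe|\le1$. The energy method (cf.\ \cite[Proposition 2]{FPR}) gives $v=0$ for $t<e(x)$. By continuity, $\ta\ge e$ on $\partial\Omega$. This finishes the case $\Gamma=\partial\Omega$.

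In the other case, $d(x,y)<d_e(x,y)$ for distinct $x,y\in\partial\Omega$. Otherwise a shortest exterior curve would be a geodesic of $\g$, hence a straight segment, contrary to strict convexity. If $e(x)<T$ at some $x\in\Gamma$, then for some $y\in\partial\Omega\setminus\Gamma$
\[
\ta(x)\ge\ta(y)+d_e(x,y)>\ta(y)+d(x,y).
\]
This contradicts Theorem \ref{thm:main}.
\end{proof}

In the proofs of the lemmas we take $x_0=0$. For Lemma \ref{lem:source} we fix a quadratic polynomial $\varphi$ with
\begin{equation}\label{eq:phi1}
\varphi(0)=0,\qquad|\nabla\varphi(0)|_\g=1,\qquad\varphi\le-|x|^2\ \text{ outside }B .
\end{equation}
For Lemma \ref{lem:front} we argue by contradiction. After lowering $\varphi$, we may assume that it is a quadratic polynomial with
\begin{equation}\label{eq:phi2}
\varphi(0)=\ta(0),\qquad|\nabla\varphi(0)|_\g>1,\qquad\ta\ge\varphi+|x|^2\ \text{ near }0 .
\end{equation}
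Here $\ta(0)<T$, because $\varphi\le T$ near $0$ and $\nabla\varphi(0)\neq0$.

\subsection{Proof of Lemma \ref{lem:source} under (W)}

\emph{Localization.} Reduce $t_1$ so that $2t_1<\min\{t_0,T\}$. Put $\phi=\varphi+\lambda\varphi^2$, with $\varphi$ as in \eqref{eq:phi1}. Choose first $N$ large, then $\lambda$ large, and then a small ball $D$ about $0$. We obtain
\[
\nabla^2\phi\ge-(N-1)\g,\quad\nabla^2\phi(\nabla\phi,\nabla\phi)\ge N|\nabla\phi|^2+2\ \text{ in }\overline D,\qquad\phi\le-|x|^2/2\ \text{ in }D\setminus B .
\]
Let $\chi\in C_c^\infty(D)$ equal $1$ near $0$. Let $\eta(t)$ equal $1$ for $t\le t_1/2$ and $0$ for $t\ge3t_1/4$. Set
\[
U=\chi\eta v,\qquad f_0=\chi f,\qquad \cM_Jg=J(0)g+(1_{(0,t_1)}\partial_tJ)*g,\qquad\rho_0=\cM_\rho1_{(0,t_1)} .
\]
Then $\rho_0$ is bounded and equals $\rho$ for $t<t_1$, and
\begin{equation}\label{eq:U}
\square U=\delta f_0+F,\qquad F=-\cM_K\partial_tU+\rho_0f_0+G .
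\end{equation}
The functions $U\in H^1$ and $F,G\in L^2$ are real, with compact support in $\{t\ge0,\ \phi\le0\}$. For some $\delta_0>0$, we have $G=0$ where $t<t_1/2$ and $\phi>-\delta_0$.

\emph{Three weights.} For $j=0,1,2$ put
\[
\Theta_j(z)=\big(1+j(N+2)z^2\big)e^{-z^2}-1,\qquad\psi_j(t)=\eps^2\Theta_j(t/\eps),\qquad\Psi_j=\phi+\psi_j .
\]
The $\psi_j$ are even and vanish at $0$. Moreover, $\psi_0$ decreases for $t>0$, $\psi_1''(0)=2N+2$, and $\psi_0<\psi_1<\psi_2$ for $t\ne0$. There is a constant $A$, independent of $\eps$, such that
\[
|\psi_j|\le A\eps^2,\quad|\psi_j'|\le A\eps,\quad|\psi_j''|\le A\quad\text{in }|\Im z|\le\eps .
\]
In particular $|\psi_j(t)|\le At^2/2$ on $\R$. Fix $\mu>0$ with $18\mu^2(2N+1+2A)\le1$.

Finally, fix $\eps$ small in terms of $A,\mu,\theta,t_1,\delta_0$. Then Lemma \ref{lem:carl} applies to each $\Psi_j$ with $\nu=3\mu$, and
\begin{equation}\label{eq:far}
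\psi_j\le-\eps^2/2\quad\text{for }|t|\ge t_1/4 .
\end{equation}

\emph{Filters.} Let $H_\tau$ be the Fourier multiplier in time with symbol
\[
h_\tau(\xi)=(4\pi A\tau)^{-1/2}\int_{\mu\tau}^\infty e^{-(\xi-\xi')^2/(4A\tau)}\,d\xi' .
\]
Away from $z=0$ its convolution kernel is
\begin{equation}\label{eq:kernel}
\frac{i}{2\pi z}\,e^{i\mu\tau z-A\tau z^2}.
\end{equation}
Bounding the indicator of a half-line by an exponential gives, for $y\ge0$,
\begin{equation}\label{eq:symbol}
e^{-y\xi}h_\tau(\xi)\le e^{\tau(Ay^2-\mu y)},\qquad e^{y\xi}\big(1-h_\tau(\xi)\big)\le e^{\tau(Ay^2+\mu y)} .
\end{equation}
We also use the band-pass filter $Z_\tau=H_\tau-H_{2\tau}$ and the low-pass filter $Y_\tau$ with symbol $1-h_\tau(\xi)-h_\tau(-\xi)\ge0$. By \eqref{eq:symbol}, both symbols are bounded by $2e^{-\eps|\xi|}e^{2\tau(A\eps^2+\mu\eps)}$. Let $\tilde U(t)=U(t)-U(-t)$. Then \eqref{eq:strip} with $y=\eps$ yields
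\begin{equation}\label{eq:low}
\|\Pi_{3\mu\tau}\partial_t(e^{\tau\Psi_2}Z_\tau U)\|+\|\Pi_{3\mu\tau}\partial_t(e^{\tau\Psi_0}Y_\tau\tilde U)\|\le C\tau e^{\tau(3A\eps^2-\mu\eps)}=\cN .
\end{equation}

Part (a) of the next lemma is the only place where holomorphy of the kernels is used.

\begin{lemma}\label{lem:filter}
Let $H\in\{H_\tau,Z_\tau\}$, $\psi\in\{\psi_1,\psi_2\}$, $J\in\{K,\rho\}$ and $g\in L^2(\R)$. Uniformly in $x\in D$, with norms in $L^2(\R)$:
\begin{itemize}
\item[(a)] $\|e^{\tau\psi}H\cM_Jg\|\le C\|e^{\tau\psi}Hg\|+\cN\|g\|$, provided that $g=0$ for $t<0$;
\item[(b)] $\|e^{\tau\psi}[H,1_{t>0}]g\|\le C\|e^{\tau\psi_0}g\|$;
\item[(c)] $\|e^{\tau\psi}H\rho_0\|\le C\tau^{-1/4}$.
\end{itemize}
In addition, $\|e^{\tau(\phi+\psi)}HG\|_{L^2(\R\times D)}=\cN$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:symbol}, $V=Hg$ extends holomorphically to the upper half-plane, and
\begin{equation}\label{eq:V}
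\|V(\cdot+iy)\|\le2e^{\tau(Ay^2-\mu y)}\|g\|\le2\|g\|,\qquad0\le y\le\eps .
\end{equation}
Put $\Phi(z)=e^{\tau\psi(z)-i\mu\tau z/2}V(z)$. Its norm on the line $\Im z=\eps$ is at most $2e^{\tau(2A\eps^2-\mu\eps/2)}\|g\|$. By the three lines theorem,
\begin{equation}\label{eq:Phi}
\|\Phi(\cdot+iy)\|\le\|e^{\tau\psi}V\|+\cN\|g\|,\qquad0\le y\le\eps .
\end{equation}
Now
\[
H\cM_Jg=J(0)V+\int_0^{t_1}\partial_tJ(r)\,V(\cdot-r)\,dr .
\]
We have $|r\,\partial_tJ(r)|\le\int_0^{|r|}\omega_x$, which is at most $M$ and tends to zero with $r$. So Cauchy's theorem lets us replace $[0,t_1]$ by three segments. The first leaves $0$ in the direction $e^{-i\theta}$ and ends on $\Im r=-\eps$. The second is horizontal and ends at $t_1-i\eps$. The third is vertical and ends at $t_1$.

On the first segment, $|\psi(t)-\psi(t-r)|\le A\eps|r|\le\frac\mu2|\Im r|$. Hence $|e^{\tau\psi(t)}V(t-r)|\le|\Phi(t-r)|$, and the contribution is at most $M$ times the right side of \eqref{eq:Phi}.

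On the other two segments $|\partial_tJ|\le M/\eps$, so it suffices to show that $\|e^{\tau\psi}V(\cdot-r)\|\le\cN\|g\|$. On the second, this follows from \eqref{eq:V} with $y=\eps$. On the third, use \eqref{eq:far} and \eqref{eq:V} for $t\ge t_1/2$. For $t\le t_1/2$, the point $t-t_1$ is at distance at least $t_1/2$ from $\supp g$, and \eqref{eq:kernel} gives the bound $Ce^{A\tau(\eps^2-t_1^2/4)}\|g\|$.

(b) The kernel of the commutator is supported where $tt'<0$. There it is bounded by $e^{-A\tau(t^2+t'^2)}/(|t|+|t'|)$. The Gaussian absorbs $e^{\tau\psi(t)-\tau\psi_0(t')}$, and Hilbert's inequality applies.

(c) Let $g=1_{(-t_1,t_1)}$. By (a) and (b),
\[
\|e^{\tau\psi}H\rho_0\|\le C\|e^{\tau\psi}Hg\|+C\|e^{\tau\psi_0}g\|+\cN .
\]
The middle term is $O(\tau^{-1/4})$. The first is $\cN$ on $|t|\ge t_1/2$, by \eqref{eq:far}. On $|t|\le t_1/2$ write $Hg=H1-H(1-g)$. By \eqref{eq:symbol} at $\xi=0$ and by \eqref{eq:kernel}, this is $O(e^{\tau(A\eps^2-\mu\eps)}+e^{-A\tau t_1^2/4})$. It remains $\cN$ after multiplication by $e^{\tau\psi}$.

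For the last assertion, the weight is exponentially small where $\phi\le-\delta_0$ or $t\ge t_1/4$. At the remaining points $t$ is at distance at least $t_1/4$ from $\supp G(\cdot,x)$, and we use \eqref{eq:kernel}.
\end{proof}

\emph{Step 1: an a priori bound at high frequencies.} Apply \eqref{eq:C2} to $w=e^{\tau\Psi_2}Z_\tau U$. The singular parts of the two kernels cancel in $Z_\tau$, and \eqref{eq:kernel} gives $|Z_\tau\delta|\le C\tau e^{-A\tau t^2}$. By \eqref{eq:U}, \eqref{eq:low} and Lemma \ref{lem:filter},
\[
\|w\|_\tau\le C\tau^{-1/2}\big(\|w\|_\tau+\tau\big)+\cN .
\]
Therefore $\|e^{\tau\Psi_2}Z_\tau\partial_t^kU\|\le C\tau$ for $k=0,1$ and all large $\tau$.

We have $H_\tau=\sum_{j\ge0}Z_{2^j\tau}$ in the strong sense. Fix $\sigma>0$. Where $\Psi_2\le\sigma$ we use $\|H_\tau\|\le1$. Where $\Psi_2>\sigma$ we use $e^{\tau\Psi_2}\le e^{-(2^j-1)\tau\sigma}e^{2^j\tau\Psi_2}$ and sum over $j$. This gives
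\begin{equation}\label{eq:apriori}
\|e^{\tau\Psi_2}H_\tau\partial_t^kU\|\le C_\sigma e^{\sigma\tau}\qquad\text{for every }\sigma>0,\quad k=0,1 .
\end{equation}

\emph{Step 2: the convex weight.} Since $\delta$ is even, $\square\tilde U=F(t)-F(-t)$. For real $g$, the function $H_\tau[g(-\cdot)](t)$ is the complex conjugate of $(H_\tau g)(-t)$. So reflecting $g$ does not change $\|e^{\tau\psi_j}H_\tau g\|$.

Apply \eqref{eq:C1} to $w_1=e^{\tau\Psi_1}H_\tau\tilde U$. The coefficient $2N+1-2\psi_1''$ is negative in an interval about $t=0$. By \eqref{eq:far} and compactness, there is $\sigma_1>0$ such that at each point outside this interval either $\psi_1\le\psi_2-\sigma_1$ or $\psi_1\le-\sigma_1$. By \eqref{eq:apriori} with $\sigma<\sigma_1$, the integral in \eqref{eq:C1} is at most $\cN$. Thus
\[
\|w_1\|_\tau\le2\tau^{-1/2}\|e^{\tau\Psi_1}H_\tau F\|+\cN .
\]
Put $w_0=e^{\tau\Psi_0}\tilde U$ and $E=\|e^{\tau\phi}f_0\|$. Since $\partial_tU=1_{t>0}\,\partial_t\tilde U$, Lemma \ref{lem:filter}(b) gives
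\[
\|e^{\tau\Psi_1}H_\tau\partial_tU\|\le C\big(\|w_1\|_\tau+\|w_0\|_\tau\big).
\]
Using the other parts of that lemma and absorbing $\|w_1\|_\tau$, we get
\begin{equation}\label{eq:w1}
\|w_1\|_\tau\le C\tau^{-1/2}\big(\|w_0\|_\tau+\tau^{-1/4}E\big)+\cN .
\end{equation}

\emph{Step 3: the decreasing weight.} Since $\psi_0$ decreases for $t>0$, Young's inequality bounds $\cM_K$ in the weighted norm on functions supported in $t\ge0$. Also $\Psi_0<0$ on $\supp G$. Hence
\begin{equation}\label{eq:F}
\|e^{\tau\Psi_0}F\|\le C\big(\|w_0\|_\tau+\tau^{-1/4}E\big)+\cN .
\end{equation}
We have $\tilde U=2\Re H_\tau\tilde U+Y_\tau\tilde U$ and $\psi_0\le\psi_1$. So \eqref{eq:low} gives $\|\Pi_{3\mu\tau}\partial_tw_0\|\le C\|w_1\|_\tau+\cN$. Now \eqref{eq:C2}, \eqref{eq:w1} and \eqref{eq:F} yield
\begin{equation}\label{eq:w0}
\|w_0\|_\tau\le C\tau^{-3/4}E+\cN .
\end{equation}

\emph{Step 4: energy.} For $t>0$, the function $U$ is the finite energy solution of $\square U=F$ with Cauchy data $(0,f_0)$. Multiply by $e^{2\tau\Psi_0}c^{-2}\partial_tU$ and integrate over $t>0$. This gives
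\[
E^2\le C\tau\|w_0\|_\tau^2+C\tau^{-1}\|e^{\tau\Psi_0}F\|^2 .
\]
By \eqref{eq:F} and \eqref{eq:w0}, $E\le C\tau^{-1/4}E+\cN$. Hence $\|e^{\tau\phi}f_0\|\le Ce^{-\sigma\tau}$ for some $\sigma>0$, and $f_0=0$ in the neighborhood $\{\phi>-\sigma\}$ of $0$. \qed

\subsection{Proof of Lemma \ref{lem:front} under (W)}

Assume \eqref{eq:phi2}. The equation has no source near $x=0$, so we may shift time and assume $\varphi(0)=0$. Let $p=|\nabla\varphi(0)|_\g$ and choose $b\in(0,1)$ with $(1+b)^2<p^4$. Put
\[
\omega(t)=\frac{b^2}{\lambda}\log\cosh\frac{\lambda t}{b},\qquad\psi(t)=-t-\omega(t),\qquad\phi=-\psi\circ\varphi .
\]
Then $0\le\omega''\le\lambda$ and $|\omega'|\le\min\{b,\lambda|t|\}$. Thus $\psi$ is decreasing and $\psi''\psi'^2\ge-\lambda(1+b)^2$. At the origin, $\nabla^2\phi=\nabla^2\varphi+\lambda\,d\varphi\otimes d\varphi$, so that $\nabla^2\phi(\nabla\phi,\nabla\phi)=\lambda p^4+O(1)$. Hence \eqref{eq:cond} holds if we choose $N$ large, then $\lambda$ large, and then $D$ small.

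Let $U=\chi\eta v$. Here $\chi\in C_c^\infty(D)$ equals $1$ near $0$, and $\eta$ equals $1$ near $(-\infty,0]$ and vanishes near the final time. Let $\cM=K(0)+(1_{(0,T)}\partial_tK)*$. Then $G=\square U+\cM\partial_tU$ lies in $L^2$ and vanishes near the origin. Both $U$ and $G$ have compact support in $\{t\ge\varphi+|x|^2\}$. On these supports, for some $\gamma>0$,
\[
\Psi=\psi(t)-\psi(\varphi)\le-(1-b)(t-\varphi)\le-2\gamma(t^2+|x|^2).
\]

Fix $A\ge\lambda^2/(2\gamma)$ and put
\[
\ell(t)=(A\tau/\pi)^{1/2}e^{\tau t-A\tau t^2},\qquad V=\ell*U,\qquad w=e^{\tau\Psi}V .
\]
By convexity, $\omega(t')-\omega(t)\le\lambda|t'||t-t'|\le\gamma t'^2+\frac A2(t-t')^2$. So for $(t',x)$ in the supports above,
\begin{equation}\label{eq:ell}
e^{\tau\Psi(t,x)}\ell(t-t')\le C\tau^{1/2}e^{-A\tau(t-t')^2/2}\,e^{-\gamma\tau(t'^2+|x|^2)} .
\end{equation}
Hence $\|e^{\tau\Psi}\ell*G\|=\cN$. For small $y$, replacing $t$ by $t\pm iy$ multiplies the modulus of the left side of \eqref{eq:ell} by at most $e^{C\tau y^2}$. Therefore \eqref{eq:strip}, with $y$ small, gives
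\[
\|\Pi_{\nu\tau}\partial_tw\|\le C\tau e^{\tau(Cy^2-\nu y)}=\cN .
\]
Finally, $\square V=-\cM\partial_tV+\ell*G$, and $\|e^{\tau\Psi}\cM\partial_tV\|\le C\|w\|_\tau$ because $\psi$ is decreasing. By \eqref{eq:C2}, $\|w\|_\tau\le Ce^{-\sigma\tau}$ for some $\sigma>0$.

Now $\hat U(\tau,x)=\int e^{-\tau t}V\,dt$, and $e^{-\tau t}V=e^{\tau(\omega-\phi)}w$. Fix $r>0$ with $\omega\le\sigma/4$ on $[-r,r]$. Choose a ball $D'$ about $0$ on which $|\phi|\le\sigma/4$ and $\varphi\ge-\min\{r/2,Ar^2/16\}$. The integral over $|t|\le r$ is $\cN$ in $L^2(D')$.

For $|t|\ge r$, write $e^{-\tau t}V$ as the integral of $U(t')$ against $(A\tau/\pi)^{1/2}e^{-\tau t'-A\tau(t-t')^2}$. On the support of $U$ over $D'$, either $t'\ge r/2$ or $|t-t'|\ge r/2$. In both cases $t'+\frac A2(t-t')^2$ has a positive lower bound, so this part is also $\cN$. By Lemma \ref{lem:pw}, $U=0$ in $(-\infty,\sigma')\times D'$ for some $\sigma'>0$. This contradicts $\ta(0)=\varphi(0)=0$. \qed

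\subsection{Proof of Lemmas \ref{lem:source} and \ref{lem:front} under (S)}

We construct approximate solutions of the transposed equation. Let $P_r\subset\mathbb C^n$ be the polydisc of radius $r$ about $0$.

\begin{lemma}\label{lem:cauchy}
Let $\mathcal H$ be a Hilbert space and $E=\sum_{|\gamma|\le2}e_\gamma(x)(\tau^{-1}\partial_x)^\gamma$. Suppose that the $e_\gamma$ are holomorphic on $P_{2r}$, with values in the bounded operators on $\mathcal H$. They may depend on $\tau$ but are uniformly bounded, and $\|e_0\|\le1/4$. Then there is $\epsilon>0$ with the following property. For every $\mathcal H$-valued polynomial $p$ and large $\tau$, the sum $b=\sum_{j<m}E^jp$ with $m=\lfloor\epsilon\tau\rfloor$ satisfies
\[
\|b\|\le C_p,\qquad\|(1-E)b-p\|\le C_p2^{-\epsilon\tau}\qquad\text{on }P_r .
\]
\end{lemma}
\begin{proof}
Shrink the radius in $m$ steps of size $r/m$. By Cauchy's estimates, at each step $E$ has norm at most $\frac14+C(\epsilon/r+\epsilon^2/r^2)$ between the corresponding supremum norms. This is at most $\frac12$ for small $\epsilon$. Finally, $(1-E)b-p=-E^mp$.
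\end{proof}

Below, $r$ is small, $\chi\in C_c^\infty(\{|x|<r\})$ equals $1$ for $|x|\le r/2$, and $p$ is an arbitrary scalar polynomial. The decay rates in the terms $\cN$ do not depend on $p$. We use \eqref{eq:laplace}, and the fact that $e^{\ta(x)\Re s}(|W|+|\partial_xW|)$ is bounded in $L^2(\{|x|<r\})$ for $\Re s\ge0$.

\begin{proof}[Proof of Lemma \ref{lem:front}]
Assume \eqref{eq:phi2}, and take $T'>\max_{|x|\le r}\varphi$. The number $q=c(0)^{-2}-|\partial_x\varphi(0)|^2$ is nonzero, and
\[
\tau^{-2}e^{-\tau\varphi}L(\tau)e^{\tau\varphi}=q(1-E).
\]
Here $e_0=O(|x|)+o(1)$ as $\tau\to\infty$, so Lemma \ref{lem:cauchy} applies with $\mathcal H=\mathbb C$. Integrate \eqref{eq:laplace} against $\chi e^{\tau\varphi}b$. The commutator with $\chi$ contributes $\cN$, because $\varphi\le\ta-|x|^2$. We get
\[
\int\chi\,p\,e^{\tau\varphi}W(\tau,x)\,dx=O(e^{-\sigma\tau})
\]
for some $\sigma>0$. The left side is the Laplace transform of $t\mapsto\int\chi p\,(\eta v)(t+\varphi(x),x)\,dx$. By Lemma \ref{lem:pw} and the density of polynomials, $\chi\eta v=0$ for $t<\varphi(x)+\sigma$. This contradicts $\ta(0)=\varphi(0)$.
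\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:source}]
Take $\varphi$ as in \eqref{eq:phi1}. We may assume that $T'=t_1<T$ and that $\varphi\le t_1/4$ for $|x|\le r$. The phase is now characteristic, and we let the Laplace variable move. Put $s=\tau(1+\zeta/2)$ with $|\zeta|\le1$, and $\tilde L=c^2(1+\hat\rho)^{-1}L(s)$. Then $\tilde LW=f+O(\tau^Ce^{-t_1\tau/2})$. Since $(1+\zeta/2)^2-1=\zeta(1+\zeta/4)$, the transpose satisfies
\[
\tau^{-2}e^{-\tau\varphi}\tilde L^{\,t}e^{\tau\varphi}=(1+\zeta/4)\big(\zeta-E(\zeta)\big).
\]
Here $E(\zeta)$ has the form in Lemma \ref{lem:cauchy}, with $e_0=O(|x|)+o(1)$ uniformly in $\zeta$.

Let $\mathcal H=L^2(\{|\zeta|=1\})$, and let $\pi_-$ be the projection onto the negative powers of $\zeta$. Apply Lemma \ref{lem:cauchy} to the operator $\zeta^{-1}\pi_-E$ and to $p/\zeta$. The range of this operator contains only the powers $\zeta^{-k}$ with $k\ge2$. So the resulting $b$ satisfies
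\[
\frac1{2\pi i}\oint b\,d\zeta=p,\qquad(\zeta-E)b=p-(1-\pi_-)Eb+\cN .
\]
Integrate the equation for $W$ against $\chi e^{\tau\varphi}b\,dx\,d\zeta$. We have $\varphi-\ta/2\le-t_1/4$ in $B$, and $\varphi\le-|x|^2$ outside $B$. Hence $\chi e^{\tau\varphi}W$ is bounded in $L^2$, and the commutator with $\chi$ contributes $\cN$. Thus
\[
2\pi i\int\chi fp\,e^{\tau\varphi}dx=\tau^2\int\chi e^{\tau\varphi}\oint(1+\zeta/4)\,W\,\big(p-(1-\pi_-)Eb\big)\,d\zeta\,dx+\cN .
\]
The contour integral vanishes, since its integrand contains only nonnegative powers of $\zeta$. So the left side is $O(e^{-\sigma\tau})$ for some $\sigma>0$. Apply Lemma \ref{lem:pw} to the image of the measure $\chi fp\,dx$ under $-\varphi$. It gives $\int_{\{\varphi>-\sigma\}}\chi fp\,dx=0$ for all $p$. Hence $f=0$ near $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

We work with functions $Y(s,x)$ that are even and rational in $s$, with real coefficients and a finite value $Y^\infty$ at $s=\infty$. Put
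\[
\mathcal LY=c^2\Delta Y-s^2(Y-Y^\infty).
\]
We first solve $\mathcal LY=qY$, with $Y$ supported in the closed unit disc and $q$ bounded for $\Re s\ge1$.

\emph{1. Modes.} Write $x=e^{-y}(\cos\vartheta,\sin\vartheta)$. Choose a smooth positive radial $c$, equal to $1$ for $|x|\ge2$, with $c^2=|x|^2/(1+y)$ for $0\le y\le1$. There $c^2\Delta=(1+y)^{-1}(\partial_y^2+\partial_\vartheta^2)$. For $k\ge k_0$, with $k_0$ large, put
\[
y_k=2^{-k},\quad m_k=4^k,\quad\lambda_k=\frac{m_k}{\sqrt{1+1.05\,y_k}},\quad A_k(y)=C_k\operatorname{Ai}\big(\lambda_k^{2/3}(1.05\,y_k-y)\big).
\]
The constants $C_k>0$ are chosen so that $A_k(y_k)=A_{k-1}(y_k)$. By Airy's equation, $e_k=A_k\sin m_k\vartheta$ satisfies $c^2\Delta e_k=-\lambda_k^2e_k$.

On $0\le y\le1.01y_k$ the argument of $\operatorname{Ai}$ tends uniformly to $+\infty$. Hence $A_k>0$ there, $|A_k^{(j)}|\le C(j)m_k^jA_k$, and
\[
A_k'/A_k=(1+o(1))\,4^k(1.05\,y_k-y)^{1/2}.
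\]
On $|y-y_k|\le0.01y_k$, in units of $4^{k-1}y_k^{1/2}$, the logarithmic derivative of $A_k$ is at most $\sqrt{0.96}+o(1)$. That of $A_{k-1}$ is at least $\sqrt{1.09}-o(1)$. Since $4^ky_k^{3/2}=2^{k/2}$, there is $\sigma>0$ such that, for $k>k_0$,
\begin{equation}\label{eq:ratio}
\begin{aligned}
A_{k-1}/A_k&\le e^{-\sigma2^{k/2}}&&\text{on }(0.99y_k,\,0.995y_k),\\
A_k/A_{k-1}&\le e^{-\sigma2^{k/2}}&&\text{on }(1.005y_k,\,1.01y_k).
\end{aligned}
\end{equation}
We call these two annuli the \emph{zones} of index $k$. For $y\le1.01y_k$ we also have
\[
A_k(y)\le A_{k-1}(1.01y_k)\le e^{-\sigma2^{k/2}}A_{k-1}(y_{k-1}).
\]
By induction, $A_k=O(e^{-\sigma2^{k/2}})$ there.

Let $\chi_k(y)$ be dilates of one cutoff, equal to $1$ near $[0.995y_{k+1},1.005y_k]$ and supported in $(0.99y_{k+1},1.01y_k)$. For $k=k_0$ we omit the cutoff on the right. Instead we modify $A_{k_0}$ for $y>y_{k_0}$, keeping it positive, so that it equals $|x|^{m_{k_0}}$ near $x=0$. Then $e_{k_0}$ is smooth, and $(c^2\Delta+\lambda_{k_0}^2)e_{k_0}=q_0e_{k_0}$ with $q_0$ smooth, radial, and zero for $y\le y_{k_0}$. Set
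\[
Y_0=\sum_{k\ge k_0}\chi_ke_k\,\frac{s^2}{s^2+\lambda_k^2}.
\]
Outside the zones, $\mathcal LY_0=q_0Y_0$. There we take $Y=Y_0$ and $q=q_0$.

\emph{2. Correction in a zone.} Fix a zone of index $k$ and let
\[
\mathcal D_k=\{\Re s\ge1\}\cup\{|s|\ge2m_k\}\cup\{\infty\}.
\]
On $\mathcal D_k$, the factors $s^2/(s^2+\lambda_j^2)$ for $j=k-1,k$, and their reciprocals, are $O(m_k^2)$. Call a function \emph{rapidly small} if it is holomorphic on $\mathcal D_k$, and if it and each of its $x$-derivatives are uniformly $O(m_k^{-N})$ for every $N$.

Write the dominant term of $Y_0$ as $\mathsf a(s,y)\sin m\vartheta$, and let $r=\mathcal LY_0$. The error $r$ has compact support in the zone. By \eqref{eq:ratio}, $r/\mathsf a$ and $Y_0/\mathsf a-\sin m\vartheta$ are rapidly small. We cannot divide $r$ by $Y_0$, which has zeros. We therefore add a multiple of $Y_0^2$ that cancels the error on the zero set. With Euclidean gradients and the bilinear dot product, put
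\[
Q=2c^2\nabla Y_0\cdot\nabla Y_0+m^2Y_0^2 .
\]
Up to a rapidly small term, $Q/\mathsf a^2$ is real and at least $m^2$. So we may define
\[
Z=Y_0-Y_0^\infty,\qquad\gamma^\infty=-\frac{r^\infty}{Q^\infty},\qquad\gamma=-\frac{r+s^2\gamma^\infty Z^2}{Q},\qquad Y=Y_0+\gamma Y_0^2 .
\]
The notation is consistent because $s^2Z^2\to0$ as $s\to\infty$. The function $\gamma$ has compact support in the zone, and $\mathsf a\gamma$ is rapidly small. So is $\mathsf a s^2(\gamma-\gamma^\infty)$, by evenness and the maximum principle in $|s|\ge2m_k$. Using $Y_0^2-(Y_0^\infty)^2=2ZY_0-Z^2$, we compute
\[
\mathcal LY=r+\gamma Q+s^2\gamma^\infty Z^2+Y_0R=Y_0R,
\]
where
\[
R=c^2\big(Y_0\Delta\gamma+4\nabla\gamma\cdot\nabla Y_0+2\gamma\Delta Y_0\big)-m^2\gamma Y_0-s^2(\gamma-\gamma^\infty)Y_0-2s^2\gamma^\infty Z .
\]
Thus $\mathcal LY=qY$ with $q=R/(1+\gamma Y_0)$. This function is rapidly small and has compact support in the zone.

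\emph{3. Return to the time variable.} Extend $Y$ and $q$ by zero to $|x|\ge1$. For $\Re s\ge1$ they are smooth in $x$, and bounded and holomorphic in $s$. The function $f=Y^\infty$ is smooth, real and nonzero, and
\[
(s^2+q-c^2\Delta)(Y/s^2)=f .
\]
For $y_k\le y\le y_{k-1}$, the inverse Laplace transforms of $Y/s^2$ and $q-q^\infty$ are integrals over $\partial\mathcal D_k$. On this contour $\Re s\le1$ and $|s|\le2m_k$, and both functions are rapidly small. Hence both transforms are real and smooth on $[0,\infty)\times\R^2$, and flat at $|x|=1$.

To make the medium dissipative, take $s_0\ge2$ and $0\le\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on the unit disc. Define $v$ and $K$ by their Laplace transforms on $(0,\infty)$:
\[
\hat v(s)=\frac{Y(s+s_0)}{(s+s_0)^2},\qquad s^2\hat K(s)=\chi\,\big(2s_0s+s_0^2+q(s+s_0)\big).
\]
Both are smooth for $t\ge0$. They satisfy \eqref{eq:v} with $\rho=0$, and $v=0$ for $|x|\ge1$. Since $q$ is bounded, and real on the real axis, Cauchy's estimate gives $|\Im q(s+s_0)|\le C|\Im s|$ for $\Re s>0$, with $C$ independent of $s_0$. Therefore
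\[
|s|^2\Re(s\hat K)\ge\chi\big((2s_0-C)|s|^2+(s_0^2-C)\Re s\big)\ge0
\]
for large $s_0$. \qed

\section{Stability}

In the last two sections we consider \eqref{eq:caputo} under the following assumptions. The speed $c$ is smooth and equals $1$ outside $\Omega$, and $\partial\Omega$ has positive second fundamental form. The functions $a,\beta\in L^\infty$ have compact support in $\Omega$, and $\alpha$ is measurable with $0<\alpha(x)\le\bar\alpha<1$. The problem is well posed in $H^1\times L^2$, by Duhamel's formula and Gronwall's inequality (cf.\ \cite{HKSY}).

For a compact $\cK\subset\Omega$, let $H^1_0(\cK)$ be the space of $H^1$ functions supported in $\cK$. The \emph{visibility condition} requires that every unit speed geodesic through a point of $\cK$ reach $\Gamma$ in time less than $T$, in at least one of its two directions.

We use two known facts about the unattenuated equation, whose observation map we call $\Lambda_0$.
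\begin{itemize}
\item[(i)] For Cauchy data supported in a fixed compact subset of $\Omega$, the boundary trace is bounded from $H^1\times L^2$ to $H^1((0,T)\times\partial\Omega)$. This follows from its description as a Fourier integral operator of graph type; see \cite[Proposition 3]{SU} and \cite[Appendix B]{AP25}.
\item[(ii)] Under the visibility condition, $\|f\|_{H^1}\le C\|\Lambda_0f\|_{H^1((0,T)\times\Gamma)}$ for $f\in H^1_0(\cK)$ \cite[Theorem 3]{SU}.
\end{itemize}

\begin{lemma}\label{lem:compact}
The operator $\Lambda-\Lambda_0:H^1_0(\cK)\to H^1((0,T)\times\Gamma)$ is compact.
\end{lemma}
\begin{proof}
Let $k=at^{-\alpha}/\Gamma(1-\alpha)$, with convolutions taken over $(0,t)$. The difference of the two waves solves $\square w=-k*\partial_tu$ with Cauchy data $(0,\beta f)$. By (i) and Duhamel's formula,
\[
\|(\Lambda-\Lambda_0)f\|_{H^1}\le C\|f\|_{L^2}+C\|k*\partial_tu\|_{L^2((0,T)\times\Omega)} .
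\]
Put $k_\epsilon(t)=k(\max\{t,\epsilon\})$. Then $k_\epsilon*\partial_tu=k_\epsilon(0)u-k_\epsilon f+(\partial_tk_\epsilon)*u$, which depends compactly on $f$ by Rellich's theorem. Moreover, $\sup_x\|k-k_\epsilon\|_{L^1}=O(\epsilon^{1-\bar\alpha})$. So $f\mapsto k*\partial_tu$ is a norm limit of compact operators.
\end{proof}

\begin{theorem}\label{thm:stab}
Under the visibility condition, there is $C>0$ such that
\[
\|f\|_{H^1(\Omega)}\le C\|\Lambda f\|_{H^1((0,T)\times\Gamma)},\qquad f\in H^1_0(\cK).
\]
\end{theorem}
\begin{proof}
By (ii) and Lemma \ref{lem:compact}, $\Lambda$ has closed range. Visibility implies that $d(x,\Gamma)<T$ on $\cK$, so $\Lambda$ is injective by Corollary \ref{cor:main}. The open mapping theorem gives the estimate.
\end{proof}

\section{Reconstruction}

The time reversal series of \cite{AP25} requires complete data and small damping. Once injectivity is known, the classical Landweber iteration needs neither; see \cite{HN} for its use in damped PAT. Let $\Lambda^*$ be the Hilbert space adjoint of $\Lambda:H^1_0(\cK)\to H^1((0,T)\times\Gamma)$.

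\begin{theorem}\label{thm:rec}
Let $T>\max_{x\in\cK}d(x,\Gamma)$, let $0<\omega\le\|\Lambda\|^{-2}$, and put $R=I-\omega\Lambda^*\Lambda$. Then for every $f\in H^1_0(\cK)$
\[
f=\omega\sum_{m=0}^\infty R^m\Lambda^*h,\qquad h=\Lambda f,
\]
with convergence in $H^1$. Under the visibility condition, $\|R\|<1$ and the convergence is geometric.
\end{theorem}
\begin{proof}
The sum of the first $m$ terms is $f-R^mf$. We have $0\le R\le I$, and by Corollary \ref{cor:main} the number $1$ is not an eigenvalue of $R$. The spectral theorem gives $R^mf\to0$. Under visibility, Theorem \ref{thm:stab} gives $R\le(1-\omega C^{-2})I$.
\end{proof}

\appendix
\section{Proof of the Carleman estimate}

We may assume that $e^{\tau\Psi}\square V\in L^2$. By truncation and Friedrichs' lemma, it suffices to treat $w\in C_c^\infty$. All integrals use the volume of $\g$. Write $e^{\tau\Psi}(\Delta_\g-\partial_t^2)e^{-\tau\Psi}=\mathcal S+\mathcal A$, with symmetric and antisymmetric parts
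\[
\mathcal S=\Delta_\g+\tau^2|\nabla\phi|^2-\partial_t^2-\tau^2\psi'^2,\qquad
\mathcal A=-\tau(2\nabla\phi\cdot\nabla+\Delta_\g\phi)+\tau(2\psi'\partial_t+\psi'').
\]
The parts in $x$ commute with the parts in $t$. Integration by parts gives
\[
\langle[\mathcal S,\mathcal A]w,w\rangle=4\tau\int\Big(\nabla^2\phi(\nabla w,\nabla\bar w)+\psi''|\partial_tw|^2+\tau^2\big(\nabla^2\phi(\nabla\phi,\nabla\phi)+\psi''\psi'^2\big)|w|^2\Big)+O(\tau\|w\|^2).
\]
Put $I_1=\|\nabla w\|^2+\tau^2\|w\|^2$ and $I_2=\int(\psi''-N)|\partial_tw|^2$. We have
\[
\langle\mathcal Sw,w\rangle\le-\|\nabla w\|^2+\|\partial_tw\|^2+\tau^2\int|\nabla\phi|^2|w|^2 .
\]
So, by \eqref{eq:cond}, the integral in the commutator formula is at least $I_1+I_2+N\langle\mathcal Sw,w\rangle$. Also $4\tau N|\langle\mathcal Sw,w\rangle|\le\|\mathcal Sw\|^2+4N^2\tau^2\|w\|^2$. Hence
\[
\|(\mathcal S+\mathcal A)w\|^2\ge\|\mathcal Sw\|^2+\langle[\mathcal S,\mathcal A]w,w\rangle\ge4\tau(I_1+I_2)-CI_1 .
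\]
The operators $c^2\Delta$ and $\Delta_\g$ differ by a smooth vector field, so the left side is at most $2\|e^{\tau\Psi}\square V\|^2+CI_1$. For large $\tau$ we get
\[
I_1+2I_2\le\tau^{-1}\|e^{\tau\Psi}\square V\|^2,
\]
which is \eqref{eq:C1}. Estimate \eqref{eq:C2} follows from $\|\partial_tw\|^2\le\nu^2\tau^2\|w\|^2+\|\Pi_{\nu\tau}\partial_tw\|^2$. \qed

\end{document}
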